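# A short proof of the Kriete–Moorhouse theorem on compact linear combinations of composition operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriete and Moorhouse determined which linear combinations of composition operators with symbols in their class $\mathcal S$ are compact on the Hardy space and on the standard weighted Bergman spaces. We give a short proof of the full theorem from textbook facts. Necessity comes from evaluating one sequence of test functions at one sequence of points. Sufficiency on $H^2$ comes from Harnack's inequality and Dini's theorem. A matrix inequality then carries compactness to the Bergman spaces.

## 1. The theorem

Let $\mathbb D$ be the unit disk, $\mathbb T$ the unit circle, and $m$ normalized arc length. For $\beta\ge1$, let $\mathcal D_\beta$ be the Hilbert space on $\mathbb D$ with reproducing kernel $(1-\bar wz)^{-\beta}$. Thus $\mathcal D_1=H^2$, and $\mathcal D_\beta=A^2_{\beta-2}$ for $\beta>1$. We write $A\asymp B$ if $A/B$ is bounded above and away from zero.

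Let $\varphi$ be an analytic self-map of $\mathbb D$, and put $C_\varphi f=f\circ\varphi$. With $P(z,\alpha)=(1-|z|^2)/|\alpha-z|^2$, the *Clark measures* $\mu_\alpha$ of $\varphi$ are the positive measures on $\mathbb T$ defined by

$$P(\varphi(z),\alpha)=\int_{\mathbb T}P(z,\xi)\,d\mu_\alpha(\xi)\qquad(z\in\mathbb D,\ \alpha\in\mathbb T).\tag{1}$$

Let $E(\varphi)$ be the closure of the union of the supports of their singular parts. Let $F(\varphi)$ be the set of points of $\mathbb T$ where $\varphi$ has a finite angular derivative.

The **class $\mathcal S$** consists of the maps $\varphi$ such that $|\varphi|<1$ a.e. on $\mathbb T$, the set $E(\varphi)$ is finite, and the following holds. For each $\zeta\in F(\varphi)$ there are an even integer $k\ge2$ and a polynomial $p$ of degree at most $k$ with

$$\varphi(z)=p(z)+o(|z-\zeta|^k)\qquad(z\to\zeta,\ z\in\mathbb D),\tag{2}$$

and with $1-|\varphi(\xi)|^2\asymp|\varphi(\xi)-\varphi(\zeta)|^k$ for a.e. $\xi\in\mathbb T$ near $\zeta$.

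We call $(k,p)$ the *datum* of $\varphi$ at $\zeta$. It records the order of contact $k$ and the vector $(\varphi(\zeta),\varphi'(\zeta),\dots,\varphi^{(k)}(\zeta))$.

Given $\varphi_1,\dots,\varphi_N\in\mathcal S$ and $\zeta\in\mathbb T$, partition $\{j:\zeta\in F(\varphi_j)\}$ into *$\zeta$-classes*: two indices lie in the same class when their maps have the same datum at $\zeta$.

> **Theorem** (Kriete–Moorhouse [1, Theorem 5.13]). Let $\varphi_1,\dots,\varphi_N\in\mathcal S$, $c_1,\dots,c_N\in\mathbb C$ and $\beta\ge1$. Then $T=\sum_jc_jC_{\varphi_j}$ is compact on $\mathcal D_\beta$ if and only if
> $$\sum_{j\in J}c_j=0\quad\text{for every }\zeta\in\mathbb T\text{ and every }\zeta\text{-class }J.\tag{$*$}$$

## 2. Previous work and what is new

**Previous work.** The only complete proof of the theorem that I know is the original one. It builds on work of Moorhouse [2] and Moorhouse–Toews [3].

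For $\beta>1$, Choe, Koo and Wang [4] later characterized compact linear combinations with arbitrary symbols; see [5] for a recent extension. That deeper theorem does not cover $H^2$. On Hardy spaces, compact differences of two composition operators have been characterized by Choe–Choi–Koo–Yang [6], Choe–Choi–Koo–Park [7] and Li–Shi [8]. None of these results is used here.

**What is new.** The contribution is the proof, which replaces each main component of the original argument.

| Step | In [1] | Here |
|---|---|---|
| Necessity | Exact kernel limits on tangential curves, auxiliary half-plane spaces, and a subtraction between orders of contact | A polynomial test function that isolates one class |
| $H^2$, away from $E(\varphi)$ | An essential norm theorem proved with the Schur test and three convergence lemmas | Dini's theorem |
| $H^2$, near $E(\varphi)$ | The path $t\varphi+(1-t)\psi$, its Clark measures, factorization through $A^2_1$, and Carleson embedding theorems | Harnack's inequality |
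| Sufficiency for $\beta>1$ | A local form of the main theorem of [2] and further interior estimates | A matrix inequality |

The argument uses no Carleson measures, no counting functions, and no earlier compactness theorem for composition operators.

**Credit for ideas.** Treating $C_\varphi$ as a Poisson integral operator is due to Sarason [9]. The weak-star continuity of Clark measures goes back to Aleksandrov [10]. The statement of Lemma 2 is a special case of [1, Theorem 3.1]; see also Nieminen [11]. Estimate (5) is a form of a lemma of Saukko [12], used for differences by Shi and Li [13, Lemma 3.3]. Isolating a cluster of symbols by test functions is a familiar device; compare [14] and [4]. Lemma 3 is a case of classical interpolation of compactness, proved by the usual spectral radius argument for Heinz-type inequalities. All of these steps are proved below.

## 3. Textbook facts

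Besides Harnack's inequality and Dini's theorem, we use the following facts; see [15] and [16, Chapter 9].

**(a) The spaces.** For $f\in\mathcal D_\beta$ and $g\in H^\infty$,

$$\|f\|^2\asymp\sum_{n\ge0}(n+1)^{1-\beta}|\hat f(n)|^2,\qquad |f(z)|\le\frac{\|f\|}{(1-|z|^2)^{\beta/2}},\qquad\|gf\|\le\|g\|_\infty\|f\|.$$

Every $C_\varphi$ is bounded on every $\mathcal D_\beta$ (Littlewood). A sequence is weakly null exactly when it is bounded and tends to $0$ locally uniformly. An operator is compact exactly when it sends weakly null sequences to norm null sequences.

**(b) Schwarz–Pick and Julia–Carathéodory.** The quotient $(1-|\varphi(z)|)/(1-|z|)$ is bounded away from zero on $\mathbb D$. Its lower limit at $\zeta\in\mathbb T$ is finite exactly when $\zeta\in F(\varphi)$, and then $\varphi'(\zeta)\ne0$. Also, $F(\varphi)$ is the set of atoms of the measures $\mu_\alpha$. Hence $E(\varphi)=F(\varphi)$ whenever $E(\varphi)$ is finite.

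**(c) Fatou.** If $|\varphi|<1$ a.e., the absolutely continuous part of $\mu_\alpha$ is $P(\varphi(\xi),\alpha)\,dm(\xi)$. Moreover, (1) at $z=0$ gives

$$\mu_\alpha(\mathbb T)\le M_\varphi:=\frac{2}{1-|\varphi(0)|}.$$

Suppose $\varphi\in\mathcal S$ has datum $(k,p)$ at $\zeta$. Taking radial limits shows that (2) also holds for the boundary values of $\varphi$. Since $p'(\zeta)=\varphi'(\zeta)\neq0$, the contact condition becomes

$$1-|\varphi(\xi)|\asymp|\xi-\zeta|^k\qquad(\xi\to\zeta,\ \xi\in\mathbb T).\tag{3}$$

Here and below, boundary points $\xi$ are taken outside a fixed null set.

## 4. Necessity

The first lemma holds for arbitrary self-maps $\varphi_j$.

**Lemma 1.** *Let $T=\sum_j c_jC_{\varphi_j}$ be compact on $\mathcal D_\beta$. Let $z_n,a_n\in\mathbb D$ satisfy $|z_n|\to1$ and $1-|a_n|=O(1-|z_n|)$. Then, after passing to a subsequence,*

$$\sum_{j\in J}c_j=0,\qquad\text{where }J=\{j:\ \varphi_j(z_n)-a_n=o(1-|a_n|)\}.$$

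*Proof.* Put $g_n(z)=(1-|a_n|^2)/(1-\bar a_nz)$. On $\mathbb D$ we have $|g_n|\le2$ and $\operatorname{Re}g_n>0$. Pass to a subsequence along which each $g_n(\varphi_j(z_n))$ has a limit $\lambda_j$. Since $|a_n|\to1$ and

$$\frac1{g_n(z)}-1=\frac{\bar a_n(a_n-z)}{1-|a_n|^2},$$

we have $\lambda_j=1$ exactly when $j\in J$. Choose a polynomial $q$ with $q(1)=1$ and $q(\lambda_j)=0$ for all $j\notin J$, and set

$$f_n=(1-|a_n|^2)^{-\beta/2}g_n^\beta\cdot q(g_n).$$

This is the normalized reproducing kernel at $a_n$ times a uniformly bounded analytic function. So $(f_n)$ is weakly null, and $\|Tf_n\|\to0$. Evaluating $Tf_n$ at $z_n$ gives

$$\Big|\sum_{j\in J}c_j\Big|=\lim_n\,(1-|a_n|^2)^{\beta/2}|Tf_n(z_n)|\le\limsup_n\Big(\frac{1-|a_n|^2}{1-|z_n|^2}\Big)^{\beta/2}\|Tf_n\|=0.\qquad\square$$

**Proof that compactness implies $(*)$.** Let $\varphi_i$ have datum $(k,p)$ at $\zeta\in F(\varphi_i)$. Choose boundary points $\xi_n\to\zeta$ with $0<t_n:=|\xi_n-\zeta|<1$, and put

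$$z_n=(1-t_n^k)\,\xi_n,\qquad a_n=\varphi_i(z_n).$$

Since $k\ge2$, we have $|z_n-\zeta|/t_n\to1$. By (2),

$$a_n-\varphi_i(\xi_n)=p(z_n)-p(\xi_n)+o(t_n^k)=O(t_n^k).$$

Thus $1-|a_n|=O(t_n^k)$ by (3). Together with (b), this gives $1-|a_n|\asymp t_n^k=1-|z_n|$. By Lemma 1, along a subsequence,

$$\sum_{j\in J}c_j=0,\qquad\text{where }J=\{j:\ \varphi_j(z_n)-\varphi_i(z_n)=o(t_n^k)\}.$$

It remains to show that $J$ is the $\zeta$-class of $i$. It contains that class by (2).

Conversely, let $j\in J$. Then $1-|\varphi_j(z_n)|=O(1-|z_n|)$, so $\zeta\in F(\varphi_j)$ by (b). Let $(\tilde k,\tilde p)$ be the datum of $\varphi_j$ at $\zeta$, and put $\ell=\min(k,\tilde k)$. By (2), $(p-\tilde p)(z_n)=o(|z_n-\zeta|^\ell)$, so the polynomial $p-\tilde p$ is divisible by $(z-\zeta)^{\ell+1}$. Applying (2) on the circle, we get

$$\big||\varphi_i(\xi)|-|\varphi_j(\xi)|\big|=o(|\xi-\zeta|^\ell).$$

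If $k\ne\tilde k$, then (3) would make the left side comparable to $|\xi-\zeta|^\ell$. Hence $k=\tilde k=\ell$. Now $p-\tilde p$ has degree at most $\ell$, so it is zero. Thus $j$ lies in the class of $i$. $\square$

## 5. Sufficiency on $H^2$

For $f\in H^2$, put

$$u_f(z)=\int_{\mathbb T}P(z,\alpha)|f(\alpha)|^2\,dm(\alpha).$$

Poisson's formula and Cauchy–Schwarz give $|f|^2\le u_f$ on $\mathbb D$. If $|\varphi|<1$ a.e. and $w\ge0$ is measurable on $\mathbb T$, Tonelli's theorem gives

$$\int_{\mathbb T}w\,(u_f\circ\varphi)\,dm\le\|f\|^2\,\sup_{\alpha\in\mathbb T}\int_{\mathbb T}w(\xi)P(\varphi(\xi),\alpha)\,dm(\xi).\tag{4}$$

In particular, $\int u_f\circ\varphi\,dm\le M_\varphi\|f\|^2$ by (c).

Next, let $a\in\mathbb D$, $0<\varepsilon\le\frac12$ and $|b-a|\le\varepsilon(1-|a|)$. Harnack's inequality in the disk with center $a$ and radius $1-|a|$ puts $P(b,\alpha)/P(a,\alpha)$ between $\frac{1-\varepsilon}{1+\varepsilon}$ and $\frac{1+\varepsilon}{1-\varepsilon}$. So $|P(b,\alpha)-P(a,\alpha)|\le4\varepsilon P(a,\alpha)$. By Poisson's formula and Cauchy–Schwarz again,

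$$|f(b)-f(a)|\le4\varepsilon\,u_f(a)^{1/2}.\tag{5}$$

**Lemma 2.** *Let $|\varphi|<1$ a.e., let $K\subset\mathbb T\setminus E(\varphi)$ be compact, and let $(f_n)$ be weakly null in $H^2$. Then $\int_K|f_n\circ\varphi|^2\,dm\to0$.*

*Proof.* For every $w\in C(\mathbb T)$, the function $\alpha\mapsto\int w\,d\mu_\alpha$ is continuous. Indeed, by (1) this holds for the Poisson kernels $w=P(z,\cdot)$. These span a dense subspace of $C(\mathbb T)$, and $\mu_\alpha(\mathbb T)\le M_\varphi$ for all $\alpha$.

Choose a continuous $w\ge0$ with $w=1$ on $K$ and $w=0$ on $E(\varphi)$. The singular parts contribute nothing to $\int w\,d\mu_\alpha$, so by (c)

$$h(\alpha):=\int_{\mathbb T}w\,d\mu_\alpha=\int_{\mathbb T}w(\xi)P(\varphi(\xi),\alpha)\,dm(\xi).$$

For $r<1$, let $h_r(\alpha)$ be the last integral restricted to $\{|\varphi|\le r\}$. The functions $h_r$ are continuous, and they increase to the continuous function $h$ as $r\uparrow1$. By Dini's theorem, $\|h-h_r\|_\infty\to0$.

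Split $K$ according to whether $|\varphi|\le r$. Using $|f_n|^2\le u_{f_n}$ and (4) with the weight $w1_{\{|\varphi|>r\}}$, we obtain

$$\int_K|f_n\circ\varphi|^2\,dm\le\max_{|z|\le r}|f_n(z)|^2+\|f_n\|^2\,\|h-h_r\|_\infty.$$

Let $n\to\infty$ and then $r\uparrow1$. $\square$

**Proof that $(*)$ implies compactness on $H^2$.** Fix $0<\varepsilon\le\frac12$. Choose pairwise disjoint open arcs $I_\zeta\ni\zeta$, one for each point of the finite set $\bigcup_jF(\varphi_j)$. By (2) and (3), we can take them so short that

$$|\varphi_i-\varphi_j|\le\varepsilon(1-|\varphi_j|)\quad\text{a.e. on }I_\zeta$$

whenever $i$ and $j$ lie in the same $\zeta$-class.

The set $K_j=\mathbb T\setminus\bigcup_{\zeta\in F(\varphi_j)}I_\zeta$ is compact and misses $E(\varphi_j)=F(\varphi_j)$. For $f\in H^2$, define $Rf$ on $\mathbb T$ by

$$Tf=\sum_jc_j\,1_{K_j}\,(f\circ\varphi_j)+Rf.\tag{6}$$

Then $Rf$ vanishes off the arcs. On $I_\zeta$, write $j^*$ for the least index in the $\zeta$-class of $j$. Condition $(*)$ gives

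$$Rf=\sum_{j:\,\zeta\in F(\varphi_j)}c_j\,(f\circ\varphi_j)=\sum_{j:\,\zeta\in F(\varphi_j)}c_j\,(f\circ\varphi_j-f\circ\varphi_{j^*})\qquad\text{on }I_\zeta.$$

By (5), $|Rf|\le4\varepsilon\sum_j|c_j|(u_f\circ\varphi_j)^{1/2}$ a.e. on $\mathbb T$. Hence, by (4),

$$\|Rf\|_{L^2}\le C\varepsilon\|f\|,\qquad C=4\sum_j|c_j|M_{\varphi_j}^{1/2}.$$

If $(f_n)$ is weakly null, then (6) and Lemma 2 yield $\limsup_n\|Tf_n\|\le C\varepsilon\sup_n\|f_n\|$. Since $\varepsilon$ is arbitrary, $T$ is compact. $\square$

## 6. From $H^2$ to the Bergman spaces

**Lemma 3.** *If a linear combination $T$ of composition operators is compact on $H^2$, then it is compact on $\mathcal D_\beta$ for every $\beta>1$.*

*Proof.* Let $A$ be a finite square matrix, $W$ a positive definite diagonal matrix, and $\operatorname{spr}$ the spectral radius. Similar matrices have the same spectrum, so

$$\|WAW^{-1}\|^2=\operatorname{spr}(W^{-1}A^*W^2AW^{-1})=\operatorname{spr}(A^*W^2AW^{-2})\le\|A\|\,\|W^2AW^{-2}\|.\tag{7}$$

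The inequality between the outer terms extends to infinite matrices on $\ell^2$. This is because $W$ is diagonal and the norm of an infinite matrix is the supremum of the norms of its upper left square blocks.

Take $W=\operatorname{diag}\big((n+1)^{(1-\beta)/2}\big)_{n\ge0}$. By (a), the norms $\|W^s\hat f\|_{\ell^2}$ for $s=0,1,2$ are equivalent to those of $H^2$, $\mathcal D_\beta$ and $\mathcal D_{2\beta-1}$, respectively. Write $\|\cdot\|_{(s)}$ for the corresponding operator norms.

Let $Q_n$ delete the first $n$ Taylor coefficients. It is a contraction for all three norms. Applying (7) to the matrix of $TQ_n$ in the monomial basis gives

$$\|TQ_n\|_{(1)}^2\le\|TQ_n\|_{(0)}\,\|T\|_{(2)}.$$

Here $\|T\|_{(2)}<\infty$ by (a). Also $\|TQ_n\|_{(0)}\to0$, because $T$ is compact on $H^2$ and the orthogonal projections $Q_n$ tend strongly to $0$. So on $\mathcal D_\beta$, the operator $T$ is the norm limit of the finite rank operators $T(I-Q_n)$. $\square$

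Section 4 shows that compactness on any one $\mathcal D_\beta$ implies $(*)$. Sections 5 and 6 show that $(*)$ implies compactness on every $\mathcal D_\beta$. This proves the theorem. $\blacksquare$

## 7. The sum theorem

The same argument proves the $H^2$ sum theorem [1, Theorem 4.5], which assumes neither Taylor expansions nor finiteness of the sets $E(\varphi_j)$.

**Proposition.** *Let $\varphi_0,\dots,\varphi_N$ be analytic self-maps of $\mathbb D$ with $|\varphi_j|<1$ a.e. Suppose that $E(\varphi_0)$ is the disjoint union of $E(\varphi_1),\dots,E(\varphi_N)$. Suppose also that for each $j\ge1$, the boundary function $\rho_j=|\varphi_0-\varphi_j|/|1-\bar\varphi_0\varphi_j|$ has essential limit $0$ at every point of $E(\varphi_j)$. Then $C_{\varphi_0}-C_{\varphi_1}-\dots-C_{\varphi_N}$ is compact on $H^2$.*

*Proof.* Fix $0<\varepsilon\le\frac12$. For $j\ge1$, choose pairwise disjoint open sets $U_j\supset E(\varphi_j)$ with $\rho_j\le\varepsilon/4$ a.e. on $U_j$. Since $|1-\bar ab|\le2(1-|a|)+|a-b|$ for $a,b\in\mathbb D$, we have $|\varphi_j-\varphi_0|\le\varepsilon(1-|\varphi_0|)$ a.e. on $U_j$.

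Use the decomposition (6) with $K_0=\mathbb T\setminus\bigcup_jU_j$ and $K_j=\mathbb T\setminus U_j$. The remainder $Rf$ equals $f\circ\varphi_0-f\circ\varphi_j$ on $U_j$ and vanishes on $K_0$. So $\|Rf\|_{L^2}\le4\varepsilon M_{\varphi_0}^{1/2}\|f\|$ by (5) and (4), and Lemma 2 finishes the proof as before. $\square$
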